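\documentclass[twoside]{amsart}

\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\w}{\textnormal{w}}

\begin{document}

\title[Meromorphic Extendibility and Rigidity under Multiplication]{Meromorphic Extendibility and Rigidity under Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a continuous function on the unit circle. Suppose that $f+h$ has winding number at least $-m$ whenever $h$ lies in the disk algebra and $f+h$ has no zeros on the circle. We give a short elementary proof that $f$ extends meromorphically to the disk with at most $m$ poles. Raghupathi and Yattselev proved this for H\"older continuous $f$ with exponent greater than $1/2$. The present proof needs no smoothness.
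\end{abstract}

\maketitle

\section{Main Results}

For a continuous function $g$ without zeros on the unit circle $\T$, let $\w(g)$ be its winding number about the origin. Write $\D$ for the unit disk, $\A$ for the disk algebra with the supremum norm $\|\cdot\|$, $\A^{-1}$ for its group of invertible elements, and $\Po_n$ for the polynomials of degree at most $n$. Zeros and poles are counted with multiplicity. Thus, a function $f\in C(\T)$ \emph{extends meromorphically with at most $m$ poles} if $f=g/q$ on $\T$, where $g\in\A$ and $q\in\Po_m$ has all its zeros in $\D$.

Following work of Alexander and Wermer \cite{AW}, Stout \cite{St}, and Wermer \cite{We}, Globevnik \cite{G05} proved that $f\in C(\T)$ belongs to $\A$ exactly when $\w(f+h)\geq0$ for all polynomials $h$ for which this number is defined; see also \cite{Kh}. He then characterized the functions that extend with at most $m$ poles by the inequality $\w(pf+h)\geq-m$, in which both $p$ and $h$ vary \cite{G08,G09}. Raghupathi and Yattselev showed that one may take $p\equiv1$ when $f$ is smooth enough.

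\begin{theorem}[Raghupathi and Yattselev \cite{RY}]
\label{thm:RY}
Let $m\in\Z_+:=\N\cup\{0\}$. A function $f$ that is H\"older continuous on $\T$ with exponent $\alpha>1/2$ extends meromorphically with at most $m$ poles if and only if
\begin{equation}
\label{eq:W}
\w(f+h)\geq-m \quad \text{whenever } h\in\A \text{ and } f+h\neq0 \text{ on } \T.
\end{equation}
\end{theorem}

Their proof, the only one we know of, converts \eqref{eq:W} into a statement about polynomial interpolation. This step uses the H\"older continuity of Cauchy integrals and a theorem of Salem and Zygmund. The interpolation problem is then solved by means of covering and normality theorems for multivalent functions, an analysis of the branches of their inverses, and a chain of extremal problems. Whether $p\equiv1$ suffices in general is recorded as an open question in \cite[Sec.~8]{G12}.

The proof below uses only the argument principle, the Hahn--Banach theorem, and basic facts about Fourier series. It applies to every continuous function, and so it also answers that question for the disk.

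\begin{theorem}
\label{thm:main}
Let $m\in\Z_+$. A function $f\in C(\T)$ extends meromorphically with at most $m$ poles if and only if it satisfies \eqref{eq:W}.
\end{theorem}

One direction is the argument principle: if $f=g/q$ as above, then $\w(f+h)=\w(g+qh)-\w(q)\geq-m$. Note also that it is enough to check \eqref{eq:W} for polynomials $h$, since they are dense in $\A$ and winding numbers are stable under small perturbations.

By Carath\'eodory's theorem, a conformal map of $\D$ onto a Jordan domain extends to a homeomorphism of the closures. Composition with this map preserves continuity, winding numbers, and the number of poles, which gives the first of two consequences.

\begin{corollary}
Theorem~\ref{thm:main} holds for every Jordan domain $D$, with $\T$ replaced by $\partial D$ and $\A$ by the algebra of functions continuous on $\overline D$ and holomorphic in $D$.
\end{corollary}

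The second is the interpolation theorem \cite[Thm.~5]{RY}, from which Theorem~\ref{thm:RY} was originally deduced.

\begin{corollary}
\label{cor:interp}
Let $g$ be holomorphic in $\D$. Suppose that $z^ng+p$ has at most $n+m$ zeros in $\D$ for all $n\in\Z_+$ and $p\in\Po_n$. Then $g$ is a quotient of two polynomials from $\Po_m$.
\end{corollary}

The idea of the proof is to multiply $f$ by an element of $\A^{-1}$ so as to annihilate as many of its initial Fourier coefficients of negative index as possible. For $F\in C(\T)$, put
\[
c_k(F):=\frac1{2\pi i}\int_\T F(z)z^{k-1}dz, \quad k\in\N, \qquad \nu(F):=\inf\{k\in\N:~c_k(F)\neq0\}.
\]
Then $c_k(F)$ is the Fourier coefficient of index $-k$, and $\nu(F)=\infty$ if and only if $F\in\A$. The normalized functions that cannot be improved by such a multiplication form the classes
\[
\E_n:=\left\{F\in C(\T):~\nu(F)=n,~c_n(F)=1,~\nu(\phi F)\leq n \text{ for all } \phi\in\A^{-1}\right\},
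\]
$n\in\N$. These classes turn out to be rigid.

\begin{proposition}
\label{prop:rigid}
If $F\in\E_n$, then $F-1/q\in\A$ for some monic polynomial $q$ of degree $n$ with all its zeros in $\D$.
\end{proposition}

Condition \eqref{eq:W} is used only twice: to show that the improvement of $f$ must stop, and to read off $n\leq m$ from $\w(1/q)=-n$.

Several ideas come from earlier work. The real part argument in Lemma~\ref{lem:order} is taken from Globevnik's \cite[Lem.~2.1]{G05}, which treats $m=0$ and which he traces to Cohen \cite{Co}. The invariance of \eqref{eq:W} under multiplication is Agranovsky's observation \cite[Lem.~3.1]{G05}, made there for $m=0$ and the multipliers $1/(z-a)$. For $n=1$, Proposition~\ref{prop:rigid} is the Gleason--Kahane--\.Zelazko theorem \cite{Gl,KZ} for the functional $\phi\mapsto c_1(\phi F)$ on $\A$; see \cite{Ja} for a version of that theorem in higher codimension for algebras $C(S)$. Neither result is used here. Finally, the plan of applying subharmonicity to a bounded family invariant under a holomorphic deformation is that of \cite{RY}, where it is credited to Kirjackis. Here the deformation is linear in the parameter and the bound comes from duality. The extremal problems are replaced by one averaging step, which is in essence the orthogonality of martingale increments.

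\section{Proofs}

We begin with two remarks. First, if $F$ satisfies \eqref{eq:W} and $\phi\in\A^{-1}$, then $\phi F$ satisfies \eqref{eq:W} as well, because $\phi F+h=\phi(F+h/\phi)$ and $\w(\phi)=0$.

Second, $c_k(z^jF)=c_{k+j}(F)$. Hence, if $\nu(F)=n<\infty$ and $p=\sum_j p_jz^j\in\Po_{n-1}$, then
\begin{equation}
\label{eq:tri}
c_k(pF)=c_n(F)p_{n-k}+\sum_{j=n-k+1}^{n-1}c_{k+j}(F)p_j, \quad 1\leq k\leq n.
\end{equation}
This system is triangular in $p_{n-1},\ldots,p_0$. So the numbers $c_1(pF),\ldots,c_n(pF)$ can be prescribed arbitrarily, and they determine $p$.

\begin{lemma}
\label{lem:order}
If $F\in C(\T)\setminus\A$ satisfies \eqref{eq:W}, then $\nu(F)\leq2m+1$.
\end{lemma}
\begin{proof}
Suppose that $\nu(F)>2m+1$. By \eqref{eq:tri}, there is a polynomial $p$ such that $c_{m+1}(pF)=1$ and $c_k(pF)=0$ for all other $k\leq2m+1$. Take $R>\|p\|$ and put $G:=(R+p)F$. Then $G$ satisfies \eqref{eq:W}, and $c_k(G)=c_k(pF)$ for $k\leq2m+1$. That is, the Fourier coefficients of $z^{m+1}G-1$ with indices $-m,\ldots,m$ vanish. By Fej\'er's theorem, there are polynomials $u$ and $v$ with
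\[
\left|z^{m+1}G-1-z^{m+1}u-\overline{z^{m+1}v}\right|<1 \quad \text{on } \T.
\]
Conjugation does not change real parts, so $z^{m+1}(G-u-v)$ has positive real part on $\T$. Therefore $\w(G-u-v)=-m-1$, contrary to \eqref{eq:W}.
\end{proof}

\begin{lemma}
\label{lem:bound}
If $F\in\E_n$, then $|c_k(F)|\leq3^{(n-1)k}$ for all $k\in\N$.
\end{lemma}
\begin{proof}
By the definition of $\E_n$, the subspace
\[
V:=\{\phi\in\A:~c_1(\phi F)=\cdots=c_n(\phi F)=0\}
\]
contains no invertible element. In particular, $\|1-\phi\|\geq1$ for all $\phi\in V$. The Hahn--Banach theorem gives a linear functional $\Lambda$ on $\A$ that vanishes on $V$ and satisfies $\|\Lambda\|=\Lambda(1)=1$. It must be a linear combination of the $n$ functionals defining $V$, that is,
\[
\Lambda(\phi)=c_1(p\phi F) \quad \text{for some } p\in\Po_{n-1}.
\]
Since $\Lambda(1)=1$, \eqref{eq:tri} shows that $p$ is monic of degree $n-1$.

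Suppose that $p(a)=0$ with $|a|>2$. Then $p/(z-a)$ is a polynomial of degree $n-2$, so $\Lambda(1/(z-a))=0$ by \eqref{eq:tri}. This leads to the contradiction
\[
1=\left|\Lambda\left(1+\frac{a}{z-a}\right)\right|\leq\left\|\frac{z}{z-a}\right\|\leq\frac1{|a|-1}<1.
\]
Thus all zeros of $p$ lie in $\{|z|\leq2\}$, and the moduli of its coefficients add up to at most $B:=3^{n-1}$. For $k>n$ we have
\[
\Lambda(z^{k-n})=c_k(F)+\sum_{j=0}^{n-2}p_jc_{k-n+1+j}(F),
\]
whence $|c_k(F)|\leq1+(B-1)\max_{j<k}|c_j(F)|$. The bound $|c_k(F)|\leq B^k$ is trivial for $k\leq n$ and now follows for all $k$ by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
For each $F\in\E_n$, there is by \eqref{eq:tri} a unique monic polynomial $q_F$ of degree $n$ such that
\begin{equation}
\label{eq:q}
c_k(q_FF)=0, \quad 1\leq k\leq n.
\end{equation}
Since the diagonal entries in \eqref{eq:tri} equal $1$, the coefficients of $q_F$ are fixed polynomials in $c_{n+1}(F),\ldots,c_{2n}(F)$. By Lemma~\ref{lem:bound}, we can therefore choose $\delta>0$ so that $\delta\|q_F\|<1$ for all $F\in\E_n$. For $|t|\leq\delta$, put
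\[
F_t:=(1+tq_F)F.
\]
The factor $1+tq_F$ is invertible in $\A$, and by \eqref{eq:q} it does not change $c_1,\ldots,c_n$. Hence $F_t\in\E_n$.

We claim that \eqref{eq:q} holds for every $k\in\N$. Fix $k$ and write $b(F):=c_k(q_FF)$, so that
\[
c_k(F_t)=c_k(F)+tb(F).
\]
The quantity $b(F)$ is a fixed polynomial in finitely many of the $c_j(F)$, and each $c_j(F_t)$ is affine in $t$. So $t\mapsto b(F_t)$ is a polynomial with constant term $b(F)$. Denoting by $M$ the mean value over the circle $|t|=\delta$, we get from Parseval's identity that
\begin{equation}
\label{eq:mean}
M|c_k(F_t)|^2=|c_k(F)|^2+\delta^2|b(F)|^2 \quad \text{and} \quad M|b(F_t)|^2\geq|b(F)|^2.
\end{equation}
For $N\in\Z_+$, consider the assertion
\begin{equation}
\label{eq:ind}
|c_k(F)|^2+N\delta^2|b(F)|^2\leq9^{(n-1)k} \quad \text{for all } F\in\E_n.
\end{equation}
For $N=0$ it is Lemma~\ref{lem:bound}. If it holds for $N$, apply it to $F_t$ and take the mean over $|t|=\delta$. By \eqref{eq:mean}, it then holds for $N+1$. Thus \eqref{eq:ind} is true for every $N$, which forces $b(F)=0$. This proves the claim, that is, $qF\in\A$ for $q:=q_F$.

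Let $a$ be a zero of $q$ and $r:=q/(z-a)$. Then $c_1(rF)=1$ by \eqref{eq:tri}, and $c_{k+1}(rF)-ac_k(rF)=c_k(qF)=0$. So $c_{k+1}(rF)=a^k$, and $|a|<1$ by the Riemann--Lebesgue lemma. Consequently, $1/q=z^{-n}+O(z^{-n-1})$ is holomorphic in $\{|z|\geq1\}$, and $G:=F-1/q$ has $\ell:=\nu(G)>n$. If $\ell$ were finite, we would have $c_{\ell-n}(qG)=c_\ell(G)\neq0$, whereas $qG=qF-1\in\A$. Hence $G\in\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ satisfy \eqref{eq:W}. We may assume that $f\notin\A$. For every $\phi\in\A^{-1}$, the function $\phi f$ lies outside $\A$ and satisfies \eqref{eq:W}, so $\nu(\phi f)\leq2m+1$ by Lemma~\ref{lem:order}. Choose $\phi$ for which $n:=\nu(\phi f)$ is largest, and scale it so that $c_n(\phi f)=1$. Then $\phi f\in\E_n$. By Proposition~\ref{prop:rigid},
\[
\phi f=1/q+g,
\]
where $g\in\A$ and $q$ has degree $n$ and all its zeros in $\D$. Condition \eqref{eq:W} for $\phi f$ with $h=-g$ gives $-n=\w(1/q)\geq-m$. Thus $f=\phi^{-1}(1+qg)/q$ extends meromorphically with at most $m$ poles.
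\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interp}]
Neither the hypothesis nor the conclusion is harmed by passing from $g(z)$ to $g(z/2)$, so we may assume that $g$ is holomorphic in a neighborhood of $\overline\D$. Put $f(z):=g(1/z)$, and let $h\in\Po_n$ be such that $f+h\neq0$ on $\T$. By the argument principle, the function $z^n(f+h)(1/z)=z^ng(z)+z^nh(1/z)$ has $n-\w(f+h)$ zeros in $\D$. Hence $\w(f+h)\geq-m$, and Theorem~\ref{thm:main} gives a nonzero $q\in\Po_m$ with $qf\in\A$. The Fourier coefficients of $qf$ with index greater than $m$ vanish as well, so $qf\in\Po_m$. Therefore $f$, and with it $g$, is a quotient of two polynomials from $\Po_m$.
\end{proof}

\end{document}
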